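\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\pg}{\partial_{\mathfrak g}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}

\title{Which distributions carry a natural Rumin complex?}
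\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider bracket generating distributions with constant symbol, possibly with a
reduced structure group. We determine exactly when they carry a natural
resolution of the locally constant functions whose ranks are the Betti numbers
of the symbol. This happens if and only if the structure group preserves
complements to the cocycles and the coboundaries in the Chevalley--Eilenberg
complex of the symbol. Thus it happens for every reductive structure group, even
if the geometry has infinite type, and it does not happen for Engel manifolds.
An example in eight variables shows that reductivity is not necessary.
\end{abstract}

\maketitle

\section{Introduction}
The Rumin complex~\cite{R1} is a resolution of the constants on a contact
manifold. It is smaller than the de~Rham complex and is preserved by all contact
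transformations. The Bernstein--Gelfand--Gelfand construction~\cite{CD,CSS}
provides similar resolutions on parabolic geometries. In~\cite{BEGN}, Bryant,
Eastwood, Gover, and Neusser obtain such resolutions directly from the de~Rham
complex for a list of particular distributions. In two cases, Engel manifolds
and rank three distributions in five variables, they first impose extra
structure. The fibres of all these resolutions are the cohomology spaces of the
symbol algebra. Rumin~\cite{R2} has constructed a resolution with these fibres
for any distribution with constant symbol (see also~\cite{DH,FT}), but it
depends on a metric or a splitting. Different choices give isomorphic
complexes~\cite{GT}, yet compatibility with maps of the distribution can
fail~\cite{LT}. The spectral complexes of~\cite{LT,Tr} need no choices, but their
terms are subquotients defined by differential conditions. Outside the parabolic
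case, resolutions on the cohomology bundles have been freed from choices only in
special situations, for instance when the cohomology has a single weight in each
degree or when the structure supplies a splitting. We know of no earlier proof,
for any distribution, that a choice is unavoidable.

Here we settle the question for every constant symbol and every structure
group. Theorem~\ref{main} says that a natural resolution with these ranks exists
if and only if a finite system of linear equations can be solved. It yields
natural resolutions for all the distributions in~\cite{BEGN}, with the structure
given to them there, and for every other geometry with reductive structure
group. It also proves that in the two cases above no construction can dispense
with extra structure. We do not treat varying symbols, nor the symplectic
complex of~\cite{BEGN}, which is not a resolution.

Necessity is proved in \S\ref{flat}, by combining the comparison argument of
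relative homological algebra~\cite{H} with duality. Sufficiency occupies
\S\S\ref{reductive}--\ref{resolution}. We degenerate the symbol to one on which a
reductive group acts, and treat the original geometry as a perturbation. The
normalisation of co-framings is modelled on that of Cartan
connections~\cite{C,Mo,T2}, including the use of inner products as in~\cite{AD}.
However, our geometries may have infinite-dimensional symmetry and then have no
canonical Cartan connection. We therefore normalise only part of the curvature.
The final cancellation in the de~Rham complex is that of~\cite{CD,DH,R2}.

\section{Natural resolutions}
Throughout, $\fn=\fn_{-s}\oplus\cdots\oplus\fn_{-1}$ is a real graded Lie algebra
of dimension~$n$, generated by~$\fn_{-1}$. We write $\Aut(\fn)$ for its group of
graded automorphisms and fix a closed subgroup~$G$. A distribution $H\subset TM$
has {\em symbol\/} $\fn$ if its brackets of length at most $i$ span sub-bundles
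$T^{-i}$, with $T^{-s}=TM$, and the graded Lie algebra isomorphisms
$\fn\to\gr T_xM$ form a principal $\Aut(\fn)$-bundle. A {\em $G$-structure\/} is
such a distribution together with a reduction $\cG$ of this bundle to~$G$. For
$G=\Aut(\fn)$ it is just the distribution. The {\em flat model\/} is the simply
connected group $N$ with Lie algebra $\fn$ and its left-invariant $G$-structure.
It is preserved by $N\rtimes G$.

Let $\partial$ be the Chevalley--Eilenberg differential on $\Lambda^\bullet\fn^*$,
with cohomology $H^k(\fn)$ of dimension~$b_k$. It preserves the {\em weight\/},
where $\fn_{-i}^*$ has weight~$i$. By a {\em resolution\/} we mean a locally exact
complex
$$0\to\R\to E^0\to E^1\to E^2\to\cdots$$
of vector bundles and linear differential operators. It is {\em minimal\/} if
$E^k$ has rank $b_k$ for every~$k$. A {\em natural\/} resolution assigns one to
each $G$-structure, compatibly with restriction to open sets, so that
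isomorphisms of structures lift smoothly and functorially to isomorphisms of
resolutions fixing~$\R$. We assume nothing about the orders of the operators or
the origin of the bundles. By Lemma~\ref{ranks} below, the ranks in a natural
resolution are never less than~$b_k$.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $G$-structures with symbol $\fn$ admit a natural minimal resolution.
\item[(b)] The flat model admits a minimal resolution invariant under
$N\rtimes G$.
\item[(c)] There is a $G$-equivariant linear map
$h:\Lambda^\bullet\fn^*\to\Lambda^{\bullet-1}\fn^*$ such that
$\partial h\partial=\partial$.
\end{enumerate}
When they hold, there is a natural resolution with $E^k=\cG\times_GH^k(\fn)$.
It is naturally a direct summand of the de~Rham complex, homotopy equivalent to
it by differential operators.
\end{theorem}

Evidently (a) implies~(b). Condition (c) says that $\ker\partial$ and
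$\im\partial$ have $G$-invariant complements in each $\Lambda^k\fn^*$. Tensor
products and subquotients of completely reducible real representations are
completely reducible, so we obtain the following special case.

\begin{theorem}\label{red}
If $G$ acts completely reducibly on $\fn_{-1}$, then $G$-structures with symbol
$\fn$ admit a natural minimal resolution.
\end{theorem}

This covers the structures underlying regular parabolic geometries,
distributions with free symbol of any rank and step, and conformal
sub-Riemannian structures of constant type. It also covers geometries of
infinite type, such as all distributions whose symbol is a direct sum of
Heisenberg algebras. Moreover, the quotient of $\Aut(\fn)$ by a maximal reductive
subgroup is contractible. So every distribution with constant symbol admits a
reduction to which Theorem~\ref{red} applies.

\section{The flat model}\label{flat}
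We now show that (b) implies~(c). Left translation identifies the sections of a
homogeneous bundle on $N$ with functions from $N$ to a $G$-module. An invariant
differential operator $P$ is determined by its value at the identity~$e$, which
may be any $G$-equivariant linear function of a finite jet. We write $P_0$ for the
action of $P$ on constant functions. Thus $(PP')_0=P_0P'_0$ and $d_0=\partial$.
Let $\Omega^\bullet$ denote the de~Rham complex of~$N$.

\begin{lemma}\label{compare}
Let $(F^k,D)_{k\geq0}$ be a complex of invariant operators, not necessarily
exact. If $\sigma\in F^0$ is fixed by $G$ and $D_0\sigma=0$, there is an invariant
chain map $\Phi:\Omega^\bullet\to F^\bullet$ with $\Phi(1)=\sigma$. Any invariant
chain map with $\Phi(1)=0$ equals $DS+Sd$ for an invariant operator~$S$.
\end{lemma}
\begin{proof}
Let $K$ be the radial homotopy of the Poincar\'e Lemma in exponential
co\"ordinates. Then $dK+Kd$ is the identity, except that $Kdf=f-f(e)$ on
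functions. As $G$ acts linearly in these co\"ordinates, it commutes with~$K$. A
finite jet of $K\alpha$ at $e$ depends only on a finite jet of~$\alpha$. So we may
define invariant operators by $\Phi^0f=f\sigma$ and
$$(\Phi^{k+1}\alpha)(e)=(D\Phi^kK\alpha)(e).$$
Inductively, $D\Phi^k$ kills exact forms, or constants if $k=0$. Hence
$\Phi^{k+1}d=D\Phi^k$ at~$e$, and so everywhere. For the second statement put
$S^0=0$ and $(S^{k+1}\alpha)(e)=((\Phi^k-DS^k)K\alpha)(e)$. Inductively,
$\Phi^k-DS^k$ kills exact forms or constants, and so equals $S^{k+1}d$.
\end{proof}

\begin{lemma}\label{ranks}
If $F^\bullet$ is an invariant resolution and $\sigma$ is the image of $1\in\R$,
then $\Phi_0:(\Lambda^\bullet\fn^*,\partial)\to(F^\bullet,D_0)$ induces an
isomorphism on cohomology.
\end{lemma}
\begin{proof}
Let $\mathcal O$ be the germs of functions at~$e$. The right-invariant vector
fields make $\mathcal O$ an $\fn$-module and commute with invariant operators. By
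the Poincar\'e Lemma, $H^p(\fn,\mathcal O)$ is $\R$ for $p=0$ and vanishes
otherwise. So the total complex of $C^p(\fn,\mathcal O\otimes F^q)$ has the
cohomology of $(F^\bullet,D_0)$, and likewise with $\Lambda^q\fn^*$ in place
of~$F^q$. Now $\Phi$ is a quasi-isomorphism
$\mathcal O\otimes\Lambda^\bullet\fn^*\to\mathcal O\otimes F^\bullet$ of complexes
of $\fn$-modules, because both resolve~$\R$. It therefore induces a
quasi-isomorphism of the total complexes.
\end{proof}

Suppose that $F^\bullet$ is minimal. Lemma~\ref{ranks} forces $D_0=0$. Since $\fn$
is nilpotent, $\partial$ vanishes on $\Lambda^{n-1}\fn^*$, and so
$\Phi_0:\Lambda^n\fn^*\to F^n$ is an isomorphism. Consider the formal adjoint
complex, whose fibres are
$$\check F^k=(F^{n-k})^*\otimes\Lambda^n\fn^*.$$
The adjoint of a left-invariant vector field is its negative, so the operators of
$\check F^\bullet$ also kill constants. The inverse of
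$\Phi_0:\Lambda^n\fn^*\to F^n$ is a $G$-fixed vector of~$\check F^0$, and
Lemma~\ref{compare} provides a chain map $\Omega^\bullet\to\check F^\bullet$
sending $1$ to this vector. Up to signs, $\Omega^\bullet$ is its own adjoint.
Taking adjoints, we find an invariant chain map $\Psi:F^\bullet\to\Omega^\bullet$
such that $\Psi_0\Phi_0=\pm1$ on $\Lambda^n\fn^*$.

The composition $\Psi\Phi$ sends $1$ to a constant~$\lambda$. By
Lemma~\ref{compare}, $\Psi\Phi-\lambda=dS+Sd$ with $S$ invariant, whence
$$\Psi_0\Phi_0-\lambda=\partial S_0+S_0\partial.$$
The right hand side vanishes on $\Lambda^n\fn^*$, so $\lambda=\pm1$. Compose on the
right with $\partial$ and use $\Phi_0\partial=D_0\Phi_0=0$. The result is
$-\lambda\partial=\partial S_0\partial$, and (c) holds with $h=-S_0/\lambda$.

\section{Engel manifolds and jet spaces}
Suppose that a subspace $\fu$ of the Lie algebra of $G$ annihilates
$\partial\fn^*\subset\Lambda^2\fn^*$. Any invariant complement to $\partial\fn^*$
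must then contain $\fu\cdot\Lambda^2\fn^*$. So (c) fails if
\begin{equation}\label{test}
\partial\fn^*\cap(\fu\cdot\Lambda^2\fn^*)\neq0.
\end{equation}

\begin{theorem}\label{none}
Distributions with symbol $\fn$ admit no natural minimal resolution in either of
the following cases.
\begin{enumerate}
\item[(i)] $\fn$ is the symbol of the Cartan distribution on the jet space
$J^k(\R^m,\R^l)$, where $k,m,l\geq1$ and $(k,l)\neq(1,1)$.
\item[(ii)] $\fn$ is not abelian and $\fn_{-1}$ contains a non-zero central element.
\end{enumerate}
In particular, Engel manifolds have no natural resolution with ranks
$1,2,2,2,1$.
\end{theorem}
\begin{proof}
In case (i), $\fn^*$ has a basis $\xi^i,\eta^\alpha_I$, where $I$ runs over
symmetric multi-indices of length at most~$k$. We have
$\partial\eta^\alpha_I=\sum_i\xi^i\wedge\eta^\alpha_{Ii}$ for $|I|<k$, and the
other basis elements are closed. Let $Y_{i\beta}$ be the derivation that sends
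$\eta^\beta_{i\cdots i}$ (with $k$ indices) to $\xi^i$ and kills the rest of the
basis. It annihilates $\partial\fn^*$ and commutes with~$\partial$, so it comes from
a graded derivation of~$\fn$. If $k\geq2$, take $|I|=k-2$. If $k=1$, take
$I=\emptyset$ and $\beta\neq\alpha$. In both cases
$$\textstyle\partial\eta^\alpha_I=
\sum_iY_{i\beta}(\eta^\beta_{i\cdots i}\wedge\eta^\alpha_{Ii}),$$
which gives~(\ref{test}). Engel manifolds have the symbol of $J^2(\R,\R)$.

In case (ii), let $T$ be the central element and $A\subset\fn_{-1}^*$ its
annihilator. For $\phi\in A$ the derivation $\phi\otimes T$ acts on forms by
$-\phi\wedge\iota_T$, and so kills $\partial\fn^*$. The images of these operators
span a space containing $\Lambda^2A$, and $0\neq\partial\fn_{-2}^*\subset\Lambda^2A$.
\end{proof}

The symbols in \cite[\S3]{BEGN} and \cite[\S8]{BEGN} are those of $J^2(\R,\R)$ and
$J^1(\R,\R^2)$. The splittings chosen there reduce the structure group to a
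maximal reductive subgroup, and Theorem~\ref{none} shows that they cannot be
omitted.

We can also decide all generic symbols in dimension at most six. There is no
natural minimal resolution for the growth vectors $(2,3,4)$, $(3,4)$, $(3,5)$, and
$(5,6)$. There is one for $(2,3)$, $(4,5)$, $(2,3,5)$, $(3,6)$, $(4,6)$, and
$(2,3,5,6)$. Indeed, the first four of these symbols are Heisenberg or free. The
fifth complexifies to a sum of two Heisenberg algebras. The sixth is given by a
non-degenerate quadratic form on $\R^2$, and $\Aut(\fn)$ is its conformal group.

The assumption that $\fn_{-1}$ generates $\fn$ is needed in Theorem~\ref{main}. On
an Engel manifold, assign degrees $-1,-2,-3,-5$ to the characteristic line field,
$H$, $[H,H]$, and $TM$. The graded automorphisms of the symbol of this filtration
are diagonal, so (c) holds. But the filtration is canonical, so (a) fails by
Theorem~\ref{none}.

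\section{Reductive structure groups}\label{reductive}
This section is purely algebraic. We use two theorems of Mostow~\cite{M1,M2}.
First, any completely reducible subgroup of a real linear algebraic group lies in
a maximal one, which is algebraic, reductive, and complementary to the unipotent
radical. Secondly, given real reductive algebraic groups
$L\subset R\subset\mathrm{GL}(m,\R)$, there is an inner product on $\R^m$ for which
both are closed under transposition.

Let $\fm$ be a negatively graded Lie algebra generated by $V=\fm_{-1}$. Let $L$ be
a maximal reductive subgroup of $\Aut(\fm)$, with Lie algebra~$\fl$. Then
$\fl\otimes\C$ is maximal among algebras of graded derivations that act completely
reducibly on $V\otimes\C$. In particular, $\fl$ contains the grading element~$E$.
Below we work with complexifications. Spaces with an index $a$ may be complex. The
others are stable under conjugation, and we use the same symbols for their real
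forms.

We first isolate the part of $\fm$ that is responsible for infinite type (compare
the rank one criterion in~\cite{DR}). Call an irreducible $\fl$-submodule
$W\subset V$ a {\em block\/} if $\dim[W,W]\leq1$ and there is an invariant
complement $W'$ with
$$[W,W'\oplus\fm_{\leq-2}]=0.$$
The bracket on a block is zero or symplectic. Accordingly, $\mathfrak{gl}(W)$ or
$\mathfrak{sp}(W)$, extended by zero on $W'\oplus\fm_{\leq-2}$, consists of
derivations and is normalised by~$\fl$. By maximality it lies in~$\fl$. Hence $W$ is
an isotypic component of~$\fm$, and $W'$ is the sum of the other isotypic
components of~$V$. There are finitely many blocks~$W_a$, permuted by $L$ and by
conjugation.

Let $\fm_a$ be the subalgebra generated by~$W_a'$. Put $U_a=W_a$ if
$[W_a,W_a]\subset\fm_a$, and $U_a=W_a\oplus[W_a,W_a]$ otherwise. Then
$\fm=U_a\oplus\fm_a$ and $[U_a,\fm_a]=0$. We say that $U_a$ is {\em split\/} if it
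is a subalgebra, necessarily abelian or Heisenberg. In that case its own grading
element, extended by zero, lies in $\fl$ by maximality. So each $U_a$ is a sum of
isotypic components, and
$$\textstyle\fm=\fm^\circ\oplus U,\qquad U=\bigoplus_aU_a,\qquad
\fm^\circ=\bigcap_a\fm_a.$$
If $U_a$ is not split, then $[U_a,U_a]$ is a central line lying in~$\fm^\circ$.

Let $\fs\subset\fl$ be the ideal annihilating $\fm^\circ$. Let $\fl^\circ\subset\fl$
consist of the elements that act by zero on each split $U_a$ and by a scalar on
each other~$U_a$. By the preceding paragraphs, $\fl=\fl^\circ\oplus\fs$ as Lie
algebras, and $\fm^\circ$ is the space of $\fs$-invariants in~$\fm$.

Recall that the Tanaka prolongation of $(\fm,\fl)$ has $\fm\oplus\fl$ as its
non-positive part. Its part of degree $i>0$ consists of all derivations of degree
$i$ from $\fm$ into the parts already constructed. Let $\fc$ be the centraliser of
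$U$ in this prolongation, and $\fc_+=\bigoplus_{i>0}\fc_i$. Then
$\fc_0\subset\fl^\circ$ and $[\fm,\fc]\subset\fc$.

\begin{lemma}\label{finite}
The algebra $\fc_+$ is finite-dimensional and commutes with~$\fs$.
\end{lemma}
\begin{proof}
Let $\fh\subset\fc_0$ annihilate $\fm_{\leq-2}$. It is an ideal of~$\fl$. The
algebra $\fm\oplus\fc_0\oplus\fc_+$ lies in the prolongation of $(\fm,\fc_0)$. By
Tanaka's criterion~\cite[\S11]{T1}, this is finite-dimensional if there is no
non-zero symmetric map $P:V\times V\to V$ with all $P(v,\cdot)\in\fh$. Suppose
that there is one, and decompose $V=\bigoplus Y_j$ into irreducible
$\fh$-modules. For $i\neq j$ we have $P(Y_i,Y_j)\subset Y_i\cap Y_j=0$. So, after
renumbering, the ideal $\mathfrak k\subset\fh$ annihilating
$Y'=\bigoplus_{j>1}Y_j$ satisfies $\mathfrak kY_1=Y_1$. Thus $Y_1$ and $Y'$ are
sums of isotypic components for~$\fh$, and are $\fl$-invariant. For
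$A\in\mathfrak k$, $y\in Y_1$, and $X\in Y'\oplus\fm_{\leq-2}$,
$$[Ay,X]=A[y,X]-[y,AX]=0.$$
The components of the bracket on $Y_1$ are $\fh$-invariant bilinear forms, so they
are proportional by Schur's Lemma. Hence $Y_1$ is a block. This contradicts
$\fh U=0$.

For $A\in\fs$ and $Z\in\fc_i$, the element $[A,Z]$ commutes with~$U$. For
$v\in V\cap\fm^\circ$ we have $[[A,Z],v]=[A,[Z,v]]$, which vanishes by induction
on~$i$, starting from $[\fs,\fc_0]=0$. So $[A,Z]=0$.
\end{proof}

We now have a finite-dimensional graded Lie algebra, acted upon by~$L$:
$$\fg=\fm\oplus\fl\oplus\fc_+=\fg^\circ\oplus U\oplus\fs,\qquad
\fg^\circ=\fm^\circ\oplus\fl^\circ\oplus\fc_+.$$
Here $\fg^\circ$ is a subalgebra that commutes with $\fs$, preserves each~$U_a$, and
annihilates the split ones. We put $\fp=\fl\oplus\fc_+$ and identify $\fg/\fp$
with~$\fm$. Let $\fa$ be the space of endomorphisms of $\fg$ that map $[W_a,W_a]$
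to $W_a$ for each split Heisenberg $U_a$ and vanish on all other isotypic
components. Put $\fq=\ad\fc_++\fa$. It preserves $\fp$ and so acts on~$\fm$.

\begin{lemma}\label{inner}
There is an inner product on $\fg$ for which the grading is orthogonal, $L$ is
closed under transposition, and the following holds. For each $B\in\fq$, the
transpose $B^t$ vanishes on~$\fs$, preserves $\fg^\circ$ and each~$U_a$, and agrees
on $\fg^\circ\oplus U$ with $\ad X$ for some $X\in\fm$.
\end{lemma}
\begin{proof}
Let $R\supset L$ be a maximal reductive subgroup of the group of all
automorphisms of~$\fg$. Choose an inner product for which $L$ and $R$ are closed
under transposition. Distinct isotypic components for $\fl$ are then orthogonal
in the Hermitian sense. In particular, so are distinct degrees.

The derivations of $\fg$ form a graded algebra $\mathfrak r\oplus\fu$, where
$\mathfrak r$ is the Lie algebra of $R$ and $\fu$ is an ideal of nilpotent
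endomorphisms. Because $E\in\fg$, derivations of non-zero degree are inner.
Consider the graded ideal $\mathfrak j=\{Z\in\fg\mid\ad Z\in\fu\}$. Its degree zero
part is an ideal of $\fl$ acting nilpotently on~$V$, so it vanishes. Since
$[\mathfrak j_i,V]\subset\mathfrak j_{i-1}$, we get $\mathfrak j_i=0$ for all
$i\geq0$. Hence $\ad\fc_+\subset\mathfrak r$. For $Z\in\fc_i$, the transpose of
$\ad Z$ is therefore a derivation of degree~$-i$, say $\ad X$ with $X\in\fm$. As
$[Z,U]=0$, the image of $\ad X$ is orthogonal to~$U$. But $[X,\fs]\subset U$, so
$[X,\fs]=0$ and $X\in\fm^\circ$. This proves the claim for $\ad\fc_+$.

For $B\in\fa$, the transpose maps each split Heisenberg $W_a$ to $[W_a,W_a]$ and
vanishes on the other components. On $\fg^\circ\oplus U$ such a map is $\ad X$,
with $X$ in the sum of these~$W_a$.
\end{proof}

Let $C^k=\Hom(\Lambda^k\fm,\fg)$, with Lie algebra differential~$\pg$. A cochain
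has {\em homogeneity\/} $i$ if it raises degrees by~$i$. Both $L$ and $\fq$ act
on~$C^k$. The part of the curvature that we shall ignore is
$$\textstyle\cJ=\Hom(\Lambda^2\fm,\fs)+
\sum_a\{\psi\in\Hom(\Lambda^2\fm,U_a)\mid\psi|_{\Lambda^2\fm_a}=0\}\subset C^2.$$
We also define graded subspaces
$$\cN=\cJ\oplus(\cJ+\im\pg)^\perp\subset C^2,\qquad
\cK=\fq|_\fm+\Hom(\fm,\fs)\subset C^1,$$
where $\fq|_\fm$ consists of the restrictions $\fm\to\fg$ of elements of~$\fq$.

\begin{lemma}\label{normal}
The space $\cN$ is invariant under $L$ and $\fq$, and $C^2=\cN+\im\pg$. If
$\phi\in C^1$ has positive homogeneity and $\pg\phi\in\cN$, then $\phi\in\cK$.
\end{lemma}
\begin{proof}
The second assertion is clear. The space $\cJ$ is invariant under $L$, $\fq$, and
the transposes of~$\fq$. Since $\pg\Hom(\fm,\fs)\subset\cJ$,
$$\cJ+\im\pg=\cJ+\pg\Hom(\fm,\fg^\circ\oplus U).$$
The action of $X\in\fm$ on cochains with values in $\fg^\circ\oplus U$ commutes
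with~$\pg$. By Lemma~\ref{inner}, $\cJ+\im\pg$ is therefore invariant under the
transposes of $\fq$ and of~$L$. This gives the invariance of~$\cN$.

Now let $\phi$ have homogeneity $i>0$ and $\pg\phi\in\cN$. Then $\pg\phi\in\cJ$. We
may discard the $\fs$-component of~$\phi$. Since $[\fm_a,\fg]$ has no component
in~$U_a$, the $U_a$-component of $\phi$ vanishes on $[\fm_a,\fm_a]$. It vanishes on
$V$ for reasons of degree, and hence on all of~$\fm_a$. So the $U$-component of
$\phi$ lies in $\fa|_\fm$. As $\pg(\fa|_\fm)\subset\cJ$, we may discard this too.

Thus $\phi$ takes values in $\fg^\circ$, and the $\fg^\circ$-component of $\pg\phi$
vanishes. Evaluating on $U\times U$ gives $\phi([U,U])=0$. Evaluating on
$\fm^\circ\times W_a$ shows that $\phi(W_a)$ commutes with~$\fm^\circ$. No non-zero
element of $\fl^\circ$ or $\fc_{i-1}$ does so, and therefore $\phi(U)=0$. If $U_a$ is
not split, evaluating on $\fm^\circ\times[U_a,U_a]$ shows that $\phi(\fm^\circ)$
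commutes with $[U_a,U_a]$. The scalars by which it acts on $U_a$ must then vanish.
So the values of $\phi$ commute with~$U$, and it follows that $\pg\phi=0$. By the
definition of the prolongation, $\phi=\ad Z|_\fm$ for some $Z$ of degree~$i$.
Finally, $Z\in\fc_i$ because $\phi(U)=0$.
\end{proof}

\section{Normal co-framings}\label{coframes}
We keep the notation of \S\ref{reductive} and write $\nu$ for the bracket
of~$\fm$. Let $Q$ be the group of linear maps of $\fm$ generated by $\exp\fq$.
Suppose that $\fn$ has the same underlying graded vector space as~$\fm$, and that
its bracket $\mu$ satisfies
\begin{equation}\label{near}
G\subset L,\qquad\mu-\nu\in\cN,\qquad\mu\text{ is sufficiently close to }\nu.
\end{equation}
How close will depend only on $\fm$, $L$, and the inner product.

A local section of a $G$-structure $\cG$ identifies $\gr TM$ with the graded
space~$\fm$. Call a $\fg$-valued $1$-form $\tau$ {\em adapted\/} to this section if
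$\theta=\tau\bmod\fp$ is a filtration-preserving isomorphism $TM\to\fm$ inducing
this identification. Using~$\theta$, we regard
$$\kappa=d\tau+\tfrac12[\tau,\tau]$$
as a function with values in~$C^2$. It has homogeneity at least zero, and its part
of homogeneity zero is $\kappa_0=\nu-\mu$. We say that $\tau$ is {\em normal\/} if
$\kappa$ takes values in~$\cN$.

\begin{theorem}\label{frames}
Assume\/ {\rm(\ref{near})}. Every local section of $\cG$ admits a normal adapted
form. The resulting co-framings $\theta$ differ by functions with values in~$Q$.
Changing the section by a $G$-valued function acts on these co-framings by the
same function.
\end{theorem}
\begin{proof}
Any two adapted forms are related by $\tilde\tau=\tau+\phi\circ\theta$, where
$\phi$ is a $C^1$-valued function of homogeneity at least $i\geq1$. Then
$\tilde\kappa-\kappa$ has homogeneity at least~$i$. Derivatives of $\phi$ and terms
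non-linear in $\phi$ contribute only in higher homogeneity. The part of homogeneity
$i$ is $\cL\phi_i$, where
\begin{align*}
(\cL\phi)(X,Y)={}&(\pg\phi)(X,Y)+\phi(\kappa_0(X,Y))\\
&-\kappa_0(\phi_-X,Y)-\kappa_0(X,\phi_-Y)
\end{align*}
and $\phi_-$ is the $\fm$-component of~$\phi$. The last two terms come from the
change in~$\theta$. Let $\pi:C^2\to C^2/\cN$ be the projection. By
Lemma~\ref{normal}, $\pi\pg$ is surjective in each homogeneity. Hence so is
$\pi\cL$ when $\kappa_0$ is small. Since $\kappa_0\in\cN$, we can make $\tau$ normal
by correcting it in homogeneities $1,2,\ldots$ in turn. There are finitely many
steps.

Next, the following three moves preserve normality.

(1) Replace $\tau$ by $u\tau-(du)u^{-1}$, where $u$ is a function with values in
$\exp\ad\fc_+$ or in $G$, and $(du)u^{-1}$ is regarded as $\fp$-valued. Then
$\kappa$ becomes $u\cdot\kappa$. If $u$ takes values in $G$, the new form is adapted
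to the correspondingly changed section. Otherwise the section is unchanged.

(2) Add an $\fs$-valued $1$-form $\sigma$ to~$\tau$. Then $\theta$ is unchanged, and
$\kappa$ changes by $d\sigma+[\tau,\sigma]+\frac12[\sigma,\sigma]$. This lies
in~$\cJ$.

(3) Replace $\tau$ by $(1+B)\tau$, where $B$ is an $\fa$-valued function. Only the
components $\tau_a$ in split Heisenberg algebras $U_a$ change, and these algebras
are ideals of~$\fg$. The kernel of $\tau_a$ is unchanged. On this kernel the
$U_a$-component of the curvature form is $d\tau_a$, which becomes
$(1+B)d\tau_a$. So $\kappa$ becomes $(1+B)\cdot\kappa$ modulo~$\cJ$. Note that
$1+B=\exp B$ on~$\fg$.

Let $\cK_i$ be the part of $\cK$ of homogeneity~$i$. Any $\cK_i$-valued function is
the leading term $\phi_i$ of a composition of moves that fix the section. Applying
this to one normal form, we see that $\cK_i\subset\ker\pi\cL$. On the other hand,
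in homogeneity $i$ the kernel of $\pi\cL$ has the same dimension as that
of~$\pi\pg$, which lies in $\cK_i$ by Lemma~\ref{normal}. So this kernel is
exactly~$\cK_i$. If two normal forms agree below homogeneity~$i$, we can therefore
make them agree in homogeneity $i$ by moves. By induction they differ by finitely
many moves, and each of these changes $\theta$ by a $Q$-valued function.
\end{proof}

\section{The resolution}\label{resolution}
We can now show that (c) implies~(a). The first step is to arrange~(\ref{near}).
We use the following consequence of Luna's slice theorem~\cite{L} and of the
comparison between real and complex orbits in~\cite{B}. Let a real reductive
algebraic group $\Gamma$ act rationally on a real vector space~$\cW$. The closure
of every orbit contains a closed orbit. If $\Gamma x'$ is closed, then the
stabiliser $\Gamma_{x'}$ is reductive. Moreover, if $\Sigma$ is a
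$\Gamma_{x'}$-invariant complement to $T_{x'}(\Gamma x')$ in~$\cW$, then all points
of $x'+\Sigma$ near $x'$ have stabilisers contained in~$\Gamma_{x'}$.

We write $\partial_\mu$ and $\partial_\nu$ for the Chevalley--Eilenberg
differentials of the two brackets, with trivial coefficients.

\begin{lemma}\label{degenerate}
Assume\/ {\rm(c)}. Then there are $\fm$, $L$, and an identification of the graded
vector spaces $\fn$ and $\fm$ such that\/ {\rm(\ref{near})} holds and
$\partial_\mu$ and $\partial_\nu$ have the same rank in each degree.
\end{lemma}
\begin{proof}
Replacing $h$ by its part of weight zero, we may suppose that it preserves
weights. Let $\Gamma=\prod_i\mathrm{GL}(\fn_{-i})$. It acts on
$\cW=\cW_1\oplus\cW_2$, where $\cW_1$ consists of the graded maps
$\Lambda^2\fn\to\fn$ and $\cW_2$ of the weight-preserving maps
$\Lambda^\bullet\fn^*\to\Lambda^{\bullet-1}\fn^*$. The point $x=(\mu,h)$ is fixed
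by~$G$. Choose $x'=(\nu,h')$ in the closure of $\Gamma x$ such that $\Gamma x'$ is
closed.

By continuity, $\nu$ is a Lie bracket and
$\partial_\nu h'\partial_\nu=\partial_\nu$. In each degree, $\partial_\mu h$ is a
projection onto $\im\partial_\mu$, so its trace is the rank of~$\partial_\mu$. This
trace is constant on the closure of~$\Gamma x$. Hence $\partial_\mu$ and
$\partial_\nu$ have the same ranks. In particular, the derived algebras have the
same dimension, so the Lie algebra $\fm$ defined by $\nu$ is generated
by~$\fm_{-1}$. Choose a maximal reductive subgroup $L\subset\Aut(\fm)$ containing
$\Gamma_{x'}$, and construct $\cN$ as in~\S\ref{reductive}.

The parts of $C^1$ and $C^2$ of homogeneity zero are the Lie algebra of $\Gamma$
and $\cW_1$. On the former, $\pg$ has image $T_\nu(\Gamma\nu)$. By
Lemma~\ref{normal},
$$\cW=T_{x'}(\Gamma x')+\big((\cN\cap\cW_1)\oplus\cW_2\big).$$
So we may choose $\Sigma$ inside the second summand. The map
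$\Gamma\times\Sigma\to\cW$ given by $(\gamma,y)\mapsto\gamma(x'+y)$ is a submersion
at $(1,0)$. Therefore $\Gamma x$ meets $x'+\Sigma$ arbitrarily close to~$x'$. Move
$x$ to such a point by an element of~$\Gamma$, and conjugate $G$ accordingly. Then
$\mu-\nu\in\cN$ and $G\subset\Gamma_x\subset\Gamma_{x'}\subset L$.
\end{proof}

Let $\delta=\partial_\nu^t$ on $\Lambda^\bullet\fm^*$, using the inner product of
Lemma~\ref{inner}. It satisfies $\delta^2=0$, preserves weights, and commutes
with~$L$. For $B\in\fq$, the transpose of the action of $B$ on
$\Lambda^\bullet\fm^*$ is the action of some $X\in\fm$, namely
$\partial_\nu\iota_X+\iota_X\partial_\nu$. So $B$ acts by
$\delta\iota_X^t+\iota_X^t\delta$. It follows that $Q$ commutes with $\delta$ and
acts trivially on $\ker\delta/\im\delta$.

The map $\delta\partial_\nu$ is invertible on $\im\delta$. Hence so is
$\delta\partial_\mu$ when $\mu$ is close to~$\nu$. Because the ranks agree,
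\begin{equation}\label{hodge}
\Lambda^\bullet\fm^*=\ker\delta\oplus\im\partial_\mu
=\im\delta\oplus\ker\partial_\mu.
\end{equation}
Thus $\ker\delta\cap\ker\partial_\mu$ maps isomorphically onto both
$H^\bullet(\fn)$ and $\ker\delta/\im\delta$. These are therefore isomorphic as
$G$-modules.

Now consider any $G$-structure on a manifold~$M$. By Theorem~\ref{frames},
transporting $\delta$ by a normal co-framing gives a homomorphism
$\delta:\Lambda^kT^*M\to\Lambda^{k-1}T^*M$ that is independent of the co-framing.
It is thus globally defined and natural. For the same reason there is a natural
isomorphism
$$E^k:=\ker\delta/\im\delta\cong\cG\times_GH^k(\fn).$$
In a normal co-framing, $d$ is the sum of $\partial_\mu$ and a differential
operator that raises weights. So $\delta d$ is invertible on sections of
$\im\delta$, and a finite Neumann series shows that the inverse is a differential
operator. Put
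$$P=(\delta d)^{-1}\delta,\qquad\Pi=1-dP-Pd.$$
Then $P^2=0$ and $PdP=P$. Hence $\Pi$ is a natural projection of the de~Rham
complex, homotopic to the identity, onto the subcomplex
$$\{\alpha\mid\delta\alpha=0\text{ and }\delta d\alpha=0\}.$$
This subcomplex is locally exact, with the constants as its kernel in degree zero.
It projects isomorphically onto the sections of~$E^\bullet$. The inverse is induced
by the operator $\alpha\mapsto\alpha-Pd\alpha$ on sections of $\ker\delta$, which
kills the sections of $\im\delta$. Transporting $d$ to $E^\bullet$ gives the
required resolution and completes the proof of Theorem~\ref{main}.\qed

\section{A geometry in eight variables}
One might expect (c) to force $G$ into a reductive subgroup of $\Aut(\fn)$, so
that Theorem~\ref{red} would be the whole story. This is false, even for
$G=\Aut(\fn)$. Let $\fn_\epsilon$ have basis $Y,X_1,X_2$ in degree~$-1$, $Z_1,Z_2$
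in degree~$-2$, and $W_{11}$, $W_{12}=W_{21}$, $W_{22}$ in degree~$-3$. Its non-zero
brackets are
$$[Y,X_i]=Z_i,\qquad[X_i,Z_j]=W_{ij},\qquad[Y,Z_2]=\epsilon W_{11}.$$
The only Jacobi identity to check involves $Y,X_1,X_2$, and it holds. Rescaling $Y$
shows that the algebras with $\epsilon\neq0$ are all isomorphic.

\begin{theorem}
The group $\Aut(\fn_1)$ is isomorphic to the upper triangular subgroup of
$\mathrm{GL}(2,\R)$, and so is not reductive. Nevertheless, distributions with
symbol $\fn_1$ admit a natural minimal resolution. Its ranks are
$$1,\ 3,\ 7,\ 13,\ 16,\ 13,\ 7,\ 3,\ 1.$$
\end{theorem}
\begin{proof}
Let $\epsilon\neq0$. The span $A$ of $X_1,X_2$ is the only abelian plane in
degree~$-1$. So an automorphism acts on $A$ by some $g$ and sends $Y$ to $cY+a$
with $a\in A$. Identify the parts of degree $-2$ and $-3$ with $A$ and $S^2A$.
Then $\ad Y$ gives a trace-free tensor $t\in A^*\otimes S^2A$. The condition to be
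an automorphism is that $g\cdot t-ct$ be multiplication by~$a$. Taking the trace
gives $a=0$. The remaining equation $g\cdot t=ct$ says that $g$ preserves the line
$\R X_1$, and it determines~$c$. Thus $\Aut(\fn_\epsilon)$ is as claimed. It lies in
$\mathrm{GL}(A)\times\R^\times$, which acts by automorphisms on $\fn_\epsilon$ for
$\epsilon=0$.

The algebra at $\epsilon=0$ is the nilradical of a parabolic subalgebra of
$\mathfrak{sp}(6,\R)$. The roots of $X_i$, $Y$, $Z_i$, $W_{ij}$ are $e_i-e_3$,
$2e_3$, $e_i+e_3$, $e_i+e_j$. By Kostant's theorem~\cite{K}, its cohomology has one
irreducible component for each signed permutation $(p,q,r)$ of $(3,2,1)$ with
$p>q$. This component has dimension $p-q$ and weight $8-(3p+3q+r)/2$. Its degree
is the number of positive roots that are negative on $(p,q,r)$. Listing the $24$
triples gives
$$\begin{array}{c|ccccccccc}
\text{degree}&0&1&2&3&4&5&6&7&8\\ \hline
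\text{weights}&0&1&2,3,4&5,6&7,8,9&10,11&12,13,14&15&16\\
\text{dimension}&1&3&7&13&16&13&7&3&1
\end{array}$$
Each weight occurs in just one degree. By semicontinuity and the constancy of the
Euler characteristic in each weight, the same table holds for small~$\epsilon$. So
the differentials have the same ranks as at $\epsilon=0$.

Let $\delta$ be the transpose of the differential at $\epsilon=0$, for an inner
product under which $\mathrm{GL}(A)\times\R^\times$ is closed under transposition.
Then $\delta$ commutes with this group, and (\ref{hodge}) holds for
small~$\epsilon$. Hence $\ker\delta$ and $\im\delta$ are the
$\Aut(\fn_\epsilon)$-invariant complements required by~(c), and Theorem~\ref{main}
applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} D.V. Alekseevsky and L. David,
Tanaka structures (non holonomic $G$-structures) and Cartan connections,
arXiv:1409.8405.

\bibitem{B} D. Birkes,
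Orbits of linear algebraic groups,
Ann. Math., {\bf 93} (1971), 459--475.

\bibitem{BEGN} R.L. Bryant, M.G. Eastwood, A.R. Gover, and K. Neusser,
Some differential complexes within and beyond parabolic geometry,
arXiv:1112.2142.

\bibitem{CD} D.M.J. Calderbank and T. Diemer,
Differential invariants and curved Bernstein-Gelfand-Gelfand sequences,
J. Reine Angew. Math., {\bf 537} (2001), 67--103.

\bibitem{C} A. \v{C}ap,
On canonical Cartan connections associated to filtered $G$-structures,
arXiv:1707.05627.

\bibitem{CSS} A. \v{C}ap, J. Slov\'ak, and V. Sou\v{c}ek,
Bernstein-Gelfand-Gelfand sequences,
Ann. Math., {\bf 154} (2001), 97--113.

\bibitem{DH} S. Dave and S. Haller,
Graded hypoellipticity of BGG sequences,
arXiv:1705.01659.

\bibitem{DR} B. Doubrov and O. Radko,
Graded nilpotent Lie algebras of infinite type,
arXiv:1001.0379.

\bibitem{FT} V. Fischer and F. Tripaldi,
Subcomplexes on filtered Riemannian manifolds,
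arXiv:2312.02342.

\bibitem{GT} E. Grong and F. Tripaldi,
Filtered complexes and cohomologically equivalent subcomplexes,
arXiv:2308.11353.

\bibitem{H} G. Hochschild,
Relative homological algebra,
Trans. Amer. Math. Soc., {\bf 82} (1956), 246--269.

\bibitem{K} B. Kostant,
Lie algebra cohomology and the generalized Borel-Weil theorem,
Ann. Math., {\bf 74} (1961), 329--387.

\bibitem{LT} F. Lo Biundo and F. Tripaldi,
Pansu pullback and spectral complexes,
arXiv:2603.22134.

\bibitem{L} D. Luna,
Slices \'etales,
M\'em. Soc. Math. France, {\bf 33} (1973), 81--105.

\bibitem{Mo} T. Morimoto,
Geometric structures on filtered manifolds,
Hokkaido Math. J., {\bf 22} (1993), 263--347.

\bibitem{M1} G.D. Mostow,
Self-adjoint groups,
Ann. Math., {\bf 62} (1955), 44--55.

\bibitem{M2} G.D. Mostow,
Fully reducible subgroups of algebraic groups,
Amer. J. Math., {\bf 78} (1956), 200--221.

\bibitem{R1} M. Rumin,
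Un complexe de formes diff\'erentielles sur les vari\'et\'es de contact,
C. R. Acad. Sci. Paris, {\bf 310} (1990), 401--404.

\bibitem{R2} M. Rumin,
Differential geometry on C-C spaces and application to the Novikov-Shubin numbers
of nilpotent Lie groups,
C. R. Acad. Sci. Paris, {\bf 329} (1999), 985--990.

\bibitem{T1} N. Tanaka,
On differential systems, graded Lie algebras and pseudo-groups,
J. Math. Kyoto Univ., {\bf 10} (1970), 1--82.

\bibitem{T2} N. Tanaka,
On the equivalence problems associated with simple graded Lie algebras,
Hokkaido Math. J., {\bf 8} (1979), 23--84.

\bibitem{Tr} F. Tripaldi,
Spectral complexes from truncated multicomplexes,
arXiv:2602.01214.

\end{thebibliography}
\end{document}
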